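\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\medskip\noindent\textit{Proof}\ \ }
\newcommand{\eop}{\ \ \ $\square$\medskip}

\begin{document}

\title{\textbf{On Hypercyclic Rings and Rings whose Cyclic Modules Have Finitely Generated Injective Hulls}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring is right hypercyclic if its cyclic right modules have cyclic injective hulls. The work of Caldwell and Osofsky in 1968 left open whether such a ring must be semiperfect. We prove that it must when its injective hull is Dedekind-finite, and we describe all such rings as finite products of matrix rings over local hypercyclic rings. More generally, a right self-injective ring $R$ whose cyclic modules have finitely generated injective hulls is semiperfect if $R/J(R)$ has no Type III part. These results need no assumption on cardinalities or primitive factors. We do not settle the problem in full: a counterexample remains possible, but it either is not right self-injective or has a very large Type III part.

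\textbf{2020 Mathematics Subject Classifications}: Primary 16D50, 16E50; Secondary 16L30, 03E05, 06E10
\end{abstract}

\section{Introduction}

By Osofsky's theorem \cite{O64}, a ring is semisimple artinian as soon as its cyclic modules are injective. Caldwell \cite{C} weakened the hypothesis and called a ring right \emph{hypercyclic} if the injective hulls of its cyclic right modules are cyclic. He described the left perfect and the commutative hypercyclic rings, and in both cases they are semiperfect. Osofsky \cite{O68} took up the noncommutative theory under the assumption that the ring is artinian modulo its radical. As far as we know, it is still open whether this assumption is automatic. Caldwell's conjecture that hypercyclic rings are self-injective is open too; see Lomp, Yousif and Zhou \cite{LYZ}.

It is known that a ring with a cyclic Dedekind-finite injective hull is right self-injective \cite[Section 3]{LYZ}. That does not make it semiperfect: its semiprimitive factor could be, for instance, one of von Neumann's continuous regular rings. In the commutative case one reduces to the theorem of \cite{O64}, but injective hulls over noncommutative rings allow no such reduction. The other available tool is counting, which Osofsky applied to full linear rings under restrictions on cardinalities \cite{O66}. In this paper we exclude all regular self-injective rings of Types I and II, other than the artinian ones, whatever their size.

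Our method compares two facts about the sizes of independent families in finitely generated modules. If injective hulls are finitely generated, every infinite family yields a larger one, so there is no largest size. This step adapts Tarski's almost disjoint families \cite{T}, whose use for injective modules we learned from the work of Osofsky and of G\'omez Pardo and Guil Asensio \cite{GG}. On the other hand, over a regular self-injective ring without Type III part these sizes cannot grow in that way. For complete Boolean algebras this follows from the Balcar--Fran\v{e}k theorem \cite{BF}. The main new ingredient is a substitute for that theorem which works with a dimension function (Lemma 3.4).

Section 2 fixes terminology and states the results that we quote.

In Section 3, we study rings whose cyclic modules have finitely generated injective hulls. We establish the growth property (Proposition 3.1) and the opposite property of regular self-injective rings (Theorem 3.7), and we combine them in Theorem 3.8.

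In Section 4, we prove that a hypercyclic ring is semiperfect iff its injective hull is Dedekind-finite, and give its structure in that case (Theorem 4.3). Corollary 4.4 says what a non-semiperfect hypercyclic ring would have to look like. We have not been able to decide whether one exists.

All arguments are in ZFC. For module theory we refer to \cite{L}, and for regular rings to \cite{G}.

\section{Preliminaries}

\quad\textbf{2.1} Rings have an identity and modules are right modules. We write $J=J(R)$ for the Jacobson radical, $E(M)$ for the injective hull of $M$, and $X\lesssim Y$ if $X$ embeds in $Y$. A module is \emph{Dedekind-finite} if it is not isomorphic to a proper direct summand of itself. By $\add A$ we denote the class of summands of finite direct sums of copies of $A$.

We call $R$ an \emph{FH-ring} if every cyclic module has a finitely generated injective hull. For $M'\leq M$, the module $E(M)$ is a summand of $E(M')\oplus E(M/M')$. Hence over an FH-ring all finitely generated modules have finitely generated hulls.

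If $R$ is right self-injective, then $R/J$ is regular and right self-injective, and idempotents lift modulo $J$ (see \cite{U} and \cite[\S 13]{L}).\smallskip

\textbf{2.2} Let $Q$ be a (von Neumann) regular right self-injective ring, and $\mathbf B$ its Boolean algebra of central idempotents. In the following facts from \cite[Chapters 1, 4, 9, 10, 18]{G}, the modules $A,X,Y$ are finitely generated projective. We call $A$ \emph{faithful} if $Ac\neq0$ for all $0\neq c\in\mathbf B$, and \emph{abelian} if $X\oplus X\lesssim A$ implies $X=0$. Abelian modules are Dedekind-finite.

(R1) $A$ is nonsingular and injective, and its finitely generated submodules are summands. Every right ideal has a unique injective hull in $Q$, and this hull is principal.

(R2) $\mathbf B$ is complete. If $c$ is the supremum of an orthogonal family $(c_i)$ in $\mathbf B$, then $Qc\cong\prod Qc_i$. Hence homomorphisms $Xc_i\to Yc_i$ glue to a homomorphism $Xc\to Yc$, and $Xc\lesssim Yc$ iff $Xc_i\lesssim Yc_i$ for all $i$.

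(R3) There is $c\in\mathbf B$ with $Xc\lesssim Yc$ and $Y(1-c)\lesssim X(1-c)$.

(R4) If $A$ is Dedekind-finite, then $\End(A)$ is unit-regular. Each $A^m$ is then Dedekind-finite and cancels from direct sums. If $X^n\lesssim A^m$ for all $n$, then $X=0$.

(R5) $Q=Q_{\rm I}\times Q_{\rm II}\times Q_{\rm III}$, with the following properties. The ring $Q_{\rm I}$ has a faithful abelian principal right ideal. The ring $Q_{\rm II}$ has a faithful Dedekind-finite principal right ideal, and for each $r\geq1$ every finitely generated projective $Q_{\rm II}$-module has the form $W^r$. The \emph{Type III part} $Q_{\rm III}$ has no nonzero Dedekind-finite principal right ideal.

A \emph{dimension function} on $\add A$ is a nonnegative real function that is invariant under isomorphisms and additive on direct sums.

(R6) For every nonzero unit-regular ring $P$ there is a dimension function on $\add P$ with value $1$ at $P$.\smallskip

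\textbf{2.3} A subset of a Boolean algebra is \emph{independent} if it generates a subalgebra freely. We use the theorem of Balcar and Fran\v{e}k \cite{BF}: an infinite complete Boolean algebra $B$ has an independent subset of cardinality $|B|$. For power sets this is Hausdorff's theorem. We put $\cc=2^{\aleph_0}$, and $\cc^{+\omega}$ is the least limit cardinal above $\cc$.\smallskip

\textbf{2.4} A family $(x_\alpha)$ in an $R$-module is \emph{irredundant} if $x_\alpha\notin\sum_{\beta\neq\alpha}x_\beta R$ for all $\alpha$. A family of submodules is \emph{$k$-irredundant} if no member lies in the sum of $k$ other members. Let $\lambda(R)$ be the least infinite cardinal $\kappa$ such that no finitely generated $R$-module has an irredundant family of size $\kappa$.

\stm{Proposition 2.5} \textit{Let $\kappa$ be an infinite cardinal.}

\textit{(1) A module $M$ has an irredundant family of size $\kappa$ iff it has a semisimple subfactor of length $\kappa$.}

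\textit{(2) If $M$ has such a family and $M'\leq M$, then $M'$ or $M/M'$ has one.}

\prf (1) Let $(x_\alpha)$ be irredundant and $C=\sum x_\alpha R$. The module $C/\sum_{\beta\neq\alpha}x_\beta R$ is nonzero and cyclic, so it has a simple quotient $S_\alpha$. The induced map $C\to\prod S_\alpha$ has image $\bigoplus S_\alpha$. Conversely, lift generators of the summands of a semisimple subfactor.

(2) A subfactor $C/B$ of $M$ is an extension of $(C\cap M')/(B\cap M')$ by $(C+M')/(B+M')$. Now apply (1).\eop

Thus it suffices to test $R_R$ in the definition of $\lambda(R)$. In particular, $\lambda(R)\leq|R|^++\aleph_0$, and $\lambda(R\times R')$ is the larger of $\lambda(R)$ and $\lambda(R')$. Also, $\lambda(R)=\aleph_0$ iff all finitely generated modules have finite uniform dimension.

\section{On FH-rings}

We say that a cardinal $\lambda$ has property $(*)$ if it is uncountable and
\[
\text{for every infinite }\theta<\lambda\text{ there is }\nu\text{ with }\theta<2^\nu<\lambda. \eqno(*)
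\]
Such a $\lambda$ is a limit cardinal greater than $\cc$, so $\lambda\geq\cc^{+\omega}$.

\stm{Proposition 3.1} \textit{If $R$ is an FH-ring, then $\lambda(R)=\aleph_0$ or $\lambda(R)$ has property $(*)$.}

\prf Let $\aleph_0\leq\theta<\lambda(R)$, and let $\nu$ be the least cardinal with $2^\nu>\theta$. The tree $T$ of $0$--$1$ sequences of length less than $\nu$ has at most $\theta$ elements. By Proposition 2.5, some finitely generated injective module $H$ contains a direct sum $\bigoplus_{t\in T}S_t$ of simple modules.

For a sequence $s$ of length at most $\nu$, let $D_s$ be the sum of the $S_t$ with $t\in T$ and $t\subseteq s$. We recursively choose injective hulls $H_s\leq H$ of $D_s$ such that $H_t\subseteq H_s$ for $t\subseteq s$. This is possible because $D_s+\bigcup_{t\subsetneq s}H_t$ is an essential extension of $D_s$.

Call the sequences of length $\nu$ branches. We claim that for each nonempty finite set $F$ of branches, $H_F:=\sum_{c\in F}H_c$ is an essential extension of $D_F:=\sum_{c\in F}D_c$, and $H_b\not\subseteq H_F$ for every branch $b\notin F$.

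The first assertion is clear if $|F|=1$. Assume it for $F$, and let $b\notin F$. Let $s$ be the longest initial segment that $b$ shares with a member of $F$. Let $D'\neq0$ be the sum of the $S_t$ with $s\subsetneq t\subsetneq b$, and let $C$ be a hull of $D'$ in $H_b$. Then $H_b=H_s\oplus C$ and $H_s\subseteq H_F$. Since $D_F\cap D'=0$, we have $H_F\cap C=0$. So $H_F+H_b=H_F\oplus C$ is essential over $D_F\oplus D'$ and is larger than $H_F$. The claim follows by induction.

Each $H_b$ is a summand of $H$ and hence finitely generated. By the claim, it contains an element $x_b$ outside the sum of all the other $H_c$. The $x_b$ form an irredundant family, so $2^\nu<\lambda(R)$.\eop

\stm{Proposition 3.2} \textit{If $R$ is an FH-ring, then $\lambda(R)=\lambda(R/J)$.}

\prf Clearly $\lambda(R/J)\leq\lambda(R)$. Let $\aleph_0\leq\kappa<\lambda(R)$. Some finitely generated injective module $H$ contains a direct sum of nonzero injective submodules $H_\alpha$, $\alpha<\kappa$. They are finitely generated, so we can choose $x_\alpha\in H_\alpha\setminus H_\alpha J$. For a finite set $F$ with $\alpha\notin F$, there is a projection $H\to H_\alpha$ that kills $H_\beta$ for all $\beta\in F$. It maps $HJ$ into $H_\alpha J$. Hence the images of the $x_\alpha$ are irredundant in the finitely generated $R/J$-module $H/HJ$.\eop

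\stm{Corollary 3.3} \textit{If $R$ is an FH-ring and $|R/J|<\cc^{+\omega}$, then every finitely generated $R$-module has finite uniform dimension.}\medskip

We now construct irredundant families over regular rings. Let $d$ be a dimension function on $\add W$, where $W$ is finitely generated projective. Kernels, images, finite sums and finite intersections stay in $\add W$. The formula $\rho(x,y)=d(\mathrm{im}(x-y))$ defines a pseudometric on $\Hom(X,Y)$ for $X,Y\in\add W$. An \emph{$\varepsilon$-net} is a subset such that every homomorphism is at distance at most $\varepsilon$ from one of its members. For finitely generated submodules $X,U$ of a module in $\add W$, put
\[
d(X|U):=d(X+U)-d(U)=d(X)-d(X\cap U).
\]
This number does not increase when $U$ is enlarged.

\stm{Lemma 3.4} \textit{For every $k\geq1$ and $\delta>0$ there is an integer $r(k,\delta)$ with the following property. Let $W$ be a finitely generated projective module over a regular ring, and $d$ a dimension function on $\add W$ with $d(W)=1$. Let $A\cong W^{r(k,\delta)}$, and let $\kappa$ be an infinite cardinal. If $\Hom(W,A)$ has no $4\delta$-net of size less than $\kappa$, then $A$ has a $k$-irredundant family of $\kappa$ finitely generated submodules.}

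\prf Choose an integer $L\geq(3k+2)/\delta$, and put $\eta=1/L$ and $K=kL$. Choose an integer $N\geq K/\delta$, and put $r(k,\delta)=1+NK$.

A submodule of $A$ is \emph{$j$-fold} if it is a homomorphic image of $W^j$. A \emph{$(j,\varepsilon)$-cover} is a set $\mathcal U$ of fewer than $\kappa$ $j$-fold submodules such that every $1$-fold submodule $X$ satisfies $d(X|U)\leq\varepsilon$ for some $U\in\mathcal U$.

\smallskip\textit{Step 1: there is no $(K,\delta)$-cover.} Suppose that $\mathcal U$ is one. Put $Y=W^K$ and write $A=W\oplus Y^N$. Call $t=(t_1,\dots,t_N)\in\Hom(W,Y)^N$ \emph{close} to $U$ if its graph $\Gamma_t\leq A$ satisfies $d(\Gamma_t|U)\leq\delta$. Every $t$ is close to some $U\in\mathcal U$.

For $U\in\mathcal U$, let $U_j$ be its projection to $W\oplus Y^j$. Let $V_j\leq Y$ be the kernel of the surjection $U_j\to U_{j-1}$. Then $\sum_{j=1}^Nd(V_j)\leq d(U)\leq K$, so we can fix $j=j(U)$ with $d(V_j)\leq\delta$.

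Suppose that $t$ and $t'$ are close to $U$ and agree in all coordinates before $j=j(U)$. The $w\in W$ with $(w,t(w))\in U$ and $(w,t'(w))\in U$ form a submodule $W'$ with $d(W')\geq1-2\delta$. We have $(t_j-t_j')W'\subseteq V_j$, and therefore
\[
\rho(t_j,t'_j)\leq3\delta. \eqno(1)
\]

It follows that $\Hom(W,Y)$ has a $3\delta$-net $Z$ with $|Z|<\kappa$. Indeed, otherwise choose $t_1,\dots,t_N$ in turn, so that no tuple beginning with $t_1,\dots,t_j$ is close to any $U$ with $j(U)=j$. By (1), at each step the forbidden values of $t_j$ lie in fewer than $\kappa$ balls of radius $3\delta$, so the choice is possible. The resulting tuple is close to no member of $\mathcal U$, which is absurd.

For each $U\in\mathcal U$ fix a projection $p_U:A\to U$ and a surjection $q_U:Y\to U$. Given $x\in\Hom(W,A)$, choose $U$ with $d(xW|U)\leq\delta$. The map $x-p_Ux$ vanishes on $x^{-1}(U)$, so $\rho(x,p_Ux)\leq\delta$. As $W$ is projective, $p_Ux$ factors through $q_U$. So it is within $3\delta$ of $q_Uz$ for some $z\in Z$. Thus the maps $q_Uz$ form a $4\delta$-net of size less than $\kappa$, contrary to the hypothesis.

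\smallskip\textit{Step 2: construction of the family.} Let $m(j)$ be the infimum of the $\varepsilon$ for which a $(j,\varepsilon)$-cover exists. The function $m$ is nonincreasing, $m(0)\leq1$, and $m(K)\geq\delta$ by Step 1. Hence some $j\in\{0,k,\dots,K-k\}$ satisfies $m(j+k)\geq m(j)-\eta$. Put $\mu=m(j)$, so that $\mu\geq\delta\geq(3k+2)\eta$. There is a $(j,\mu+\eta)$-cover $\mathcal U_0$, and there is no $(j+k,\mu-2\eta)$-cover.

We recursively choose $1$-fold submodules $X_\alpha$, $\alpha<\kappa$, such that
\[
d(X_\alpha)\leq\mu+\eta,\qquad d(X_\alpha|X_F)>\mu-2\eta\quad\text{for }F\subseteq\alpha,\ |F|\leq k, \eqno(2)
\]
where $X_F=\sum_{\beta\in F}X_\beta$. At stage $\alpha$ there are fewer than $\kappa$ submodules $U+X_F$ with $U\in\mathcal U_0$ and $F$ as in (2), and they are all $(j+k)$-fold. So some $1$-fold $X$ satisfies $d(X|U+X_F)>\mu-2\eta$ for all of them. Choose $U\in\mathcal U_0$ with $d(X|U)\leq\mu+\eta$, and let $X_\alpha$ be a complement of $X\cap U$ in $X$. Then $X_\alpha$ is $1$-fold and $d(X_\alpha)=d(X|U)$. Since $X_\alpha+U=X+U$,
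\[
d(X_\alpha|X_F)\geq d(X_\alpha|U+X_F)=d(X|U+X_F).
\]
This gives (2).

Adding the terms in increasing order of their indices, we see that the sum of any $k+1$ of the $X_\alpha$ has dimension greater than $(k+1)(\mu-2\eta)$. The sum of any $k$ of them has dimension at most $k(\mu+\eta)$. As $(k+1)(\mu-2\eta)\geq k(\mu+\eta)$, the family is $k$-irredundant.\eop

In the next three statements, $Q$ is a regular right self-injective ring and $\mathbf B$ is its algebra of central idempotents.

\stm{Lemma 3.5} \textit{Let $A_1,A_2,\dots$ be independent principal right ideals of $Q$. Suppose that each $A_k$ has a $k$-irredundant family $(X_{k,\alpha})_{\alpha<\kappa}$ of finitely generated submodules, with $\kappa$ infinite. Then the hull of $\bigoplus A_k$ in $Q$ has an irredundant family of size $\kappa$.}

\prf Let $x_\alpha Q$ be the hull of $\bigoplus_kX_{k,\alpha}$. By injectivity there is a projection $p_k:Q\to A_k$ that kills $A_j$ for all $j\neq k$. Since $A_k/X_{k,\alpha}$ is nonsingular, $p_k(x_\alpha Q)=X_{k,\alpha}$. Applying $p_k$, we see that $x_\alpha$ is not in the sum of $k$ other $x_\beta Q$.\eop

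The following lemma bounds the size of an endomorphism ring in terms of its separated subsets.

\stm{Lemma 3.6} \textit{Let $A\neq0$ be a Dedekind-finite principal right ideal of $Q$, and $P=\End(A)$. For each $n\geq1$ there are a set $Z_n\subseteq P$ and a dimension function $d_n$ on $\add A$, with $d_n(A)=1$, such that:}

\textit{(1) distinct members of $Z_n$ are at distance at least $1/n$ with respect to $d_n$;}

\textit{(2) if $\nu$ is infinite, $|\mathbf B|\leq2^\nu$ and $|Z_n|\leq2^\nu$ for all $n$, then $|P|\leq2^\nu$. When $A$ is abelian, the bound on $Z_n$ is needed only for $n=2$.}

\prf Passing to a direct factor of $Q$, we may assume that $A$ is faithful. Fix $n$. Call $x\in P$ \emph{large} on $c\in\mathbf B$ if $Ac\lesssim(xAc)^n$, and \emph{small} on $c$ if $(xAc)^n\lesssim Ac$.

We define $c_\xi\in\mathbf B$ and $z_\xi\in P$ by transfinite recursion. Let $c_\xi$ be the largest element for which there is $z\in P$ such that $z-z_\beta$ is large on $c_\xi$ for all $\beta<\xi$, and let $z_\xi$ be such a $z$. A largest element exists by (R2). The $c_\xi$ decrease, starting from $c_0=1$. As long as $c_\xi\neq0$, the $z_\xi$ are distinct. So there is a least $\zeta$ with $c_\zeta=0$. Put $Z_n=\{z_\xi\mid\xi<\zeta\}$.

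(1) The idempotents $1-c_\xi$, $\xi<\zeta$, generate a proper ideal $I$ of $P$. By (R4) and (R6), $P/I$ has a normalized dimension function. Let $d_n(X)$ be its value at $\Hom(A,X)\otimes_PP/I$. Then $d_n(X)=d_n(Xc_\xi)$ for all $\xi<\zeta$. For $\beta<\xi<\zeta$ we get $1=d_n(Ac_\xi)\leq n\,d_n((z_\xi-z_\beta)A)$.

(2) Let $x\in P$ and $0\neq c\in\mathbf B$. Since $c_\zeta=0$, there is $z\in Z_n$ such that $x-z$ is not large on $c$. By (R3), $x-z$ is small on some nonzero $c'\leq c$. By Zorn's lemma there are a partition of unity $(b_i)$ in $\mathbf B$ and labels $y_i\in Z_n$ such that $x-y_i$ is small on $b_i$ for each $i$. Assign one such labelled partition to each pair $(x,n)$. If $A$ is abelian, an element that is small on $b_i$ for $n=2$ vanishes on $Ab_i$, so the partition chosen for $n=2$ serves for every $n$.

Suppose that $x$ and $x'$ have the same labelled partitions, and put $X=(x-x')A$. For each $n$ we have $(Xb_i)^n\lesssim(Ab_i)^2$ for all $i$, so $X^n\lesssim A^2$ by (R2). By (R4), $x=x'$.

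It remains to count. A partition of unity of size $\gamma$ in the complete algebra $\mathbf B$ satisfies $2^\gamma\leq|\mathbf B|\leq2^\nu$. So there are at most $(2^\nu)^\gamma\leq2^\nu$ labelled partitions of size $\gamma$, and at most $2^\nu$ altogether. Hence $|P|\leq(2^\nu)^{\aleph_0}=2^\nu$.\eop

\stm{Theorem 3.7} \textit{Suppose that $Q$ has no Type III part. If $\lambda$ has property $(*)$ and $\lambda(Q)\leq\lambda$, then $\lambda(Q)<\lambda$.}

\prf By hypothesis, $Q_Q$ has no irredundant family of size $\lambda$. An independent subset of $\mathbf B$ is irredundant in $Q_Q$, so $|\mathbf B|<\lambda$ by 2.3. In view of $(*)$, Lemma 3.6 gives $|\End(A)|<\lambda$ whenever the sizes of the relevant sets $Z_n$ have a common bound less than $\lambda$.

\smallskip\textit{Step 1: Type II.} Let $A$ be a faithful Dedekind-finite principal right ideal of $Q_{\rm II}$. We show that $|\End(A)|<\lambda$. We may assume that $A\neq0$. Take $Z_n$ and $d_n$ from Lemma 3.6, and put $\kappa_n=|Z_n|$.

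Suppose that $\kappa_n$ is infinite, $A\cong(A')^s$, and $k\geq1$. We claim that $A'$ has a $k$-irredundant family of $\kappa_n$ finitely generated submodules. Put $\delta=1/(12ns)$ and $r=r(k,\delta)$. By (R5), write $A'\cong W^r$. The dimension function $d=rs\,d_n$ has $d(W)=1$. Suppose that $\Hom(W,A')$ has a $4\delta$-net for $d$ of size less than $\kappa_n$. Then $\End(A)\cong\Hom(W,A')^{rs^2}$ has a net of size less than $\kappa_n$ whose radius for $d_n$ is $4\delta s=1/(3n)$. This contradicts Lemma 3.6(1). So the claim follows from Lemma 3.4.

By repeated halving, $A$ contains independent summands $A_1,A_2,\dots$ with $A\cong A_j^{2^j}$. Split this sequence into infinitely many infinite subsequences. For each $n$ with $\kappa_n$ infinite, the claim and Lemma 3.5 give an irredundant family of size $\kappa_n$ in the hull of the sum of the $n$th subsequence. These hulls are independent, so the union of the families is irredundant. Hence $\aleph_0+\sum\kappa_n<\lambda$, and $|\End(A)|<\lambda$.

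\smallskip\textit{Step 2: Type I.} Let $C$ be a faithful abelian principal right ideal of $Q_{\rm I}$. For $s\geq1$, let $u_s$ be the largest central idempotent of $Q_{\rm I}$ with $(Cu_s)^s\lesssim Q$. It exists by (R2), and $u_1\geq u_2\geq\cdots$. We show that $|\End(Cu_s)|<\lambda$ for some $s$.

Suppose not. By Lemma 3.6, each $\End(Cu_s)$ contains $\lambda$ elements at mutual distances at least $1/2$, for a dimension function with value $1$ at $Cu_s$. Put $m_k=r(k,1/20)$. By Lemma 3.4, for all $s$ and $k$ the module $(Cu_s)^{m_k}$ has a $k$-irredundant family of $\lambda$ finitely generated submodules.

Put $s_k=m_1+\dots+m_k$, with $s_0=0$. We choose independent right ideals $C_k\cong(Cu_{s_k})^{m_k}$ recursively. Given the earlier ones, write $Q=D\oplus D'$ with $D=\bigoplus_{j<k}C_j$, and put $u=u_{s_k}$. Then
\[
Du\cong(Cu)^{s_{k-1}}\quad\text{and}\quad(Cu)^{s_k}\lesssim Du\oplus D'u .
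\]
The embedding splits, so cancellation (R4) gives $(Cu)^{m_k}\lesssim D'$, as required. Lemma 3.5 now yields an irredundant family of size $\lambda$ in $Q$, a contradiction.

\smallskip\textit{Step 3: conclusion.} Fix $s$ as in Step 2, and write $Q=Q'\times Q''$ with
\[
Q'=Q_{\rm I}(1-u_s),\qquad Q''=Q_{\rm I}u_s\times Q_{\rm II}.
\]
By (R3) and the maximality of $u_s$, we have $Q'\lesssim C^s$. If $C=X\oplus Y$, then (R3) and the fact that $C$ is abelian give $c\in\mathbf B$ with $Xc=0$ and $Y(1-c)=0$. Thus $X=C(1-c)$. So $C$ has at most $|\mathbf B|$ cyclic submodules. By Proposition 2.5, $\lambda(Q')\leq(|\mathbf B|+\aleph_0)^+<\lambda$.

The right ideal $G=Cu_s\oplus A$ is faithful over $Q''$, and $|\End(G)|\leq2^\nu<\lambda$ for some infinite $\nu$. By (R3), every nonzero principal right ideal of $Q''$ has a nonzero summand that embeds in $G$. So $Q''$ has an essential right ideal $\bigoplus_{i\in I}X_i$, where the $X_i$ are nonzero, principal and embeddable in $G$. Choose projections $p_i:Q''\to X_i$ that kill the other $X_j$. Their kernels intersect in zero, and $Q''$ is nonsingular. Hence an endomorphism $q$ of the right module $Q''$ is determined by the maps $p_iq|_{X_j}$, and
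\[
|Q''|\leq(2^\nu)^{|I\times I|}.
\]
If $I$ is finite, this is less than $\lambda$. If $I$ is infinite, take an independent family of $2^{|I|}$ subsets $F\subseteq I$. For each $F$, choose a generator of the hull of $\bigoplus_{i\in F}X_i$. This hull is killed by $p_i$ iff $i\notin F$, so the generators are irredundant. Thus $2^{|I|}<\lambda$, and $|Q''|\leq\max(2^\nu,2^{|I|})<\lambda$.

Since $\lambda$ is a limit cardinal, $\lambda(Q'')<\lambda$. Therefore $\lambda(Q)<\lambda$.\eop

Combining the two halves of the section, we obtain its main result.

\stm{Theorem 3.8} \textit{Let $R$ be an FH-ring such that $R/J$ is regular and right self-injective. Suppose that the Type III part of $R/J$ is zero or, more generally, has cardinality less than $\cc^{+\omega}$. Then $R/J$ is semisimple artinian, and every finitely generated $R$-module has finite uniform dimension. If $R$ is right self-injective, it is semiperfect.}

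\prf Put $\lambda=\lambda(R)$ and $Q=R/J$. By Proposition 3.2, $\lambda=\lambda(Q)$. Suppose that $\lambda>\aleph_0$. Then $\lambda$ has property $(*)$ by Proposition 3.1. Theorem 3.7 gives $\lambda(Q_{\rm I}\times Q_{\rm II})<\lambda$, and the hypothesis gives $\lambda(Q_{\rm III})<\cc^{+\omega}\leq\lambda$. So $\lambda(Q)<\lambda$, a contradiction.

Thus $\lambda=\aleph_0$, and the regular ring $Q$, having finite uniform dimension, is semisimple artinian. The last assertion follows from the lifting of idempotents.\eop

\stm{Corollary 3.9} \textit{Suppose that $R/J$ is the endomorphism ring of an infinite-dimensional right vector space over a division ring, or a nonzero regular right self-injective ring of Type II. Then some cyclic $R$-module has an injective hull that is not finitely generated.}\medskip

Lemma 3.4 needs a dimension function, and Type III provides none. This leaves the following question.

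\stm{Problem 1.} Can a nonzero regular right self-injective ring of Type III be an FH-ring?

\section{Rings whose cyclic modules have cyclic injective hulls}

We first recall a known observation (see \cite[Section 3]{LYZ}), together with its short proof.

\stm{Lemma 4.1} \textit{If $E(R_R)$ is cyclic and Dedekind-finite, then $R$ is right self-injective.}

\prf Write $E=E(R_R)=xR$ and $1=xa$, and let $I$ be the right annihilator of $x$. Then $aR\cong R$ and $aR\cap I=0$. So $E\oplus E(I)$ embeds in $E$ as a summand. Hence $I=0$ and $R\cong E$.\eop

The next decomposition is stated in \cite{O68}. Lomp, Yousif and Zhou \cite{LYZ} found a gap in the argument of that paper concerning essential socles, so we give a proof that does not use it.

\stm{Proposition 4.2} \textit{A ring $R$ that is semiperfect, right self-injective and right hypercyclic is a finite product of matrix rings over local right hypercyclic rings. Conversely, every such product is right hypercyclic.}

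\prf Write $R=P_1\oplus\dots\oplus P_\ell$, where each $P_i$ is injective and has a simple top $S_i=P_i/P_iJ$. Let $M$ be a nonzero quotient of $P_i$. The module $E(M)\oplus\bigoplus_{j\neq i}P_j$ is the hull of a cyclic module, so its top is a quotient of $R/J$. By Nakayama's lemma, $E(M)/E(M)J\cong S_i$. Thus $E(M)$ is a quotient of $P_i$, and in particular it is indecomposable.

Suppose that $\Hom(P_j,P_i)\neq0$. Then some quotient $M$ of $P_i$ contains $S_j$, and $E(M)\cong E(S_j)$. Applying the first paragraph to $M$ and to the quotient $S_j$ of $P_j$, we get $S_i\cong S_j$. So $P_i\cong P_j$. Hence $R$ is a finite product of matrix rings over the local rings $L_i=\End(P_i)$. Under Morita equivalence the cyclic $L_i$-modules correspond to the quotients of $P_i$. So each $L_i$ is right hypercyclic.

Conversely, let $L$ be right hypercyclic. By 2.1, the hull of an $n$-generated $L$-module is a summand of a direct sum of $n$ cyclic modules, and so is $n$-generated. By Morita equivalence, $M_n(L)$ is right hypercyclic. The property clearly passes to finite products.\eop

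\stm{Theorem 4.3} \textit{The following conditions on a right hypercyclic ring $R$ are equivalent:}

\textit{(1) $R$ is semiperfect;}

\textit{(2) $E(R_R)$ is Dedekind-finite;}

\textit{(3) $R$ is right self-injective and $R/J$ has no Type III part;}

\textit{(4) $R$ is a finite product of matrix rings over local right hypercyclic rings.}

\prf (1) $\Longrightarrow$ (2). By Proposition 3.2, $\lambda(R)=\lambda(R/J)=\aleph_0$. So $E(R_R)$ has finite uniform dimension.

(2) $\Longrightarrow$ (3). By Lemma 4.1, $R$ is right self-injective and Dedekind-finite. One-sided inverses lift modulo $J$, so $R/J$ is Dedekind-finite. By (R5), its Type III part is zero.

(3) $\Longrightarrow$ (4). Apply Theorem 3.8 and Proposition 4.2.

(4) $\Longrightarrow$ (1). This is clear.\eop

For example, a left and right self-injective ring is Dedekind-finite \cite{U}, so it is semiperfect if it is hypercyclic on either side. Finally, we record what is left of the original problem.

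\stm{Corollary 4.4} \textit{Suppose that $R$ is right hypercyclic and not semiperfect. Then $E(R_R)$ is not Dedekind-finite and $|R/J|\geq\cc^{+\omega}$. Moreover, either $R$ is a counterexample to Caldwell's conjecture, that is, $R$ is not right self-injective, or the Type III part of $R/J$ has cardinality at least $\cc^{+\omega}$.}

\prf The first assertion follows from Theorem 4.3. It implies that $R_R$ has infinite uniform dimension, so Corollary 3.3 gives the second. The last one follows from Theorem 3.8.\eop

\stm{Problem 2.} Can either of the two cases in Corollary 4.4 occur?

\end{document}
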